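# Induced subdivisions in $K_{s,s}$-free graphs: the exponent is linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girão and Hunter proved that, for large $s$, every $K_{s,s}$-free graph of average degree $s^{500h^2}$ contains an induced subdivision of every $h$-vertex graph. We lower the exponent to $h-1+o(1)$ and show that it cannot go below $h-5$. We also determine, up to an absolute constant in the exponent and for all values of the parameters, the average degree that forces an induced subdivision of $K_h$ and the average degree that forces an induced $C_4$-free subgraph of average degree $k$.

## 1. Introduction

Throughout, $s\ge2$, and "$K_{s,s}$-free" and "$C_4$-free" refer to subgraphs that need not be induced. As usual, a subdivision may leave some edges unsubdivided. It is *proper* if it subdivides every edge, and *balanced* if all its paths have the same length.

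Let $p(s,H)$ be the least integer $d$ such that every $K_{s,s}$-free graph of average degree at least $d$ contains an induced subdivision of $H$. It exists by a theorem of Kühn and Osthus [KO]. Define $g(k,s)$ in the same way for an induced $C_4$-free subgraph of average degree at least $k$. We write $h=|V(H)|$.

### Previous results

Girão and Hunter [GH] proved $p(s,H)\le s^{500h^2}$ for $s\ge s_0(h)$, and $g(k,s)\le s^{5000k^4}$ for $s\ge s_0(k)$. Bourneuf, Bucić, Cook and Davies [BBCD] independently bounded $p(s,H)$ by a polynomial in $s$. The best other bounds we know of are the following.

* Hunter, Milojević, Sudakov and Tomon [HMST1] proved $p(s,H)\le s^{O(h)}$ for *bipartite* $H$ and large $s$. For general $H$, and in particular for $K_h$, the exponent remained $O(h^2)$.
* The same authors proved $g(k,s)\le s^{1000k^2}$ for $s\ge s_0(k)$.
* Du, Girão, Hunter, McCarty and Scott [DGHMS] proved $p(s,H)\le h^{O(s^3)}$ and $g(k,s)\le k^{O(s^3)}$ for all values of the parameters.
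* Hunter, Milojević, Morawski and Sudakov [HMMS] proved $p(s,H)=O_s(h^{2(s-1)}\log^{7(s-1)}h)$ for fixed $s$.

### New results

The quadratic lower bound on the exponent in [GH] concerns proper subdivisions. For $p(s,H)$ the true exponent turns out to be linear.

**Theorem 1.** Let $H$ have $h\ge4$ vertices and independence number $\alpha$. As $s\to\infty$,
$$s^{\max\{h/30,\ h-9\alpha-2\}-o(1)}\le p(s,H)\le s^{h-1+o(1)}.$$
For cliques,
$$s^{h-5-o(1)}\le p(s,K_h)\le O_h(s^{h-3}).$$

So the exponent is $\Theta(h)$ for every $H$. It is $(1-o(1))h$ whenever $\alpha=o(h)$, and for cliques it is determined up to an additive $2$.

In the next three theorems, $c,C>0$ are absolute constants.

**Theorem 2.** For all $s\ge2$, $h\ge4$ and all $h$-vertex graphs $H$,
$$p(s,H)\le (sh)^{C\min\{s,h\}}\qquad\text{and}\qquad p(s,K_h)\ge (sh)^{c\min\{s,h\}}.$$

For fixed $s$, the bound of [HMMS] is more precise. Theorem 2 holds for all pairs $(s,h)$.

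**Theorem 3.** For all $s,k\ge2$,
$$\binom{s+k^2}{s}^{c}\le g(k,s)\le\binom{s+k^2}{s}^{C}.$$

In particular $g(k,s)\le k^{O(s)}$, which improves $k^{O(s^3)}$. Also $g(k,s)\le s^{O(k^2)}$ with no assumption that $s$ is large.

The proofs have three further consequences.

**Theorem 4.**

(a) Fix $h$ and $k$ and let $s\to\infty$. In a $K_{s,s}$-free graph, average degree $s^{\binom{h+1}2-1+o(1)}$ forces an induced proper balanced subdivision of $K_h$. Also $g(k,s)\le s^{2q^2-1+o(1)}$, where $q$ is the least prime power with $q\ge k$.

(b) A $K_{s,s}$-free graph with no induced copy of $H$ and no independent set of size $t$ has at most $(8s)^{2h}(4t)^{4h}$ vertices.

(c) For $k\ge2$, every graph of average degree at least $k^{Ck}$ has a $C_4$-free subgraph, not necessarily induced, of average degree at least $k$.

Part (a) replaces $500h^2$ by about $h^2/2$ in the exact statement of [GH, Theorem 1.2]. By (b), an $n$-vertex graph with no induced $H$ has a balanced biclique or an independent set of size $n^{\Omega(1/h)}$. This was known for bipartite $H$ [HMST1]; for general $H$, Fox and Sudakov [FS] gave $n^{\Omega(1/h^3)}$. Part (c) improves the bound $k^{O(k^2)}$ of Montgomery, Pokrovskiy and Sudakov [MPS].

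### Quoted results

Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. We write $N[v]=N(v)\cup\{v\}$ and $\log=\log_2$. An induced proper subdivision of $K_h$ contains an induced subdivision of every $h$-vertex graph.

**(T1)** [HMST2, Theorem 1.9] For every $k$ there is $c_k>0$ such that every graph of average degree at least $d$ has an induced $C_4$-free subgraph of average degree at least $k$, or a $d$-vertex subgraph with at least $c_kd^2$ edges.

**(T2)** There is an absolute integer $C_1$ such that every graph of average degree at least $h^{C_1}$ contains a subdivision of $K_h$ [BT]. If the graph is also $C_4$-free, it contains an induced proper balanced subdivision of $K_h$ [GH, Proposition 6.1].

**(T3)** [CSSS] For every $H$ there is $\varepsilon_0\in(0,1)$ with the following property. Every graph with $n\ge2$ vertices, maximum degree at most $\varepsilon_0n$ and no induced subdivision of $H$ has two anticomplete sets of size at least $\varepsilon_0n$.

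**(T4)** [NSS] A graph with $n\ge2$ vertices, clique number at most $r$ and no induced subdivision of $H$ has an independent set of size at least $n/\big((2h)^{4(r-1)}(\log n)^{3r-2}\big)$.

**(T5)** [HMMS, Lemma 3.1], refining a lemma of [GH]. There is an absolute $\Lambda\ge1$ with the following property. Let $L>4$, and let $G$ be a $d$-degenerate $n$-vertex graph of average degree at least $d\ge1$. Then one of the following holds:

* $V(G)$ has a partition $A\cup B$ with $|A|\ge L|B|$ and $e(A,B)\ge nd/8$;
* $G$ has an induced subgraph with average degree $d'\ge d/(\Lambda\log^2L)$ and maximum degree at most $\Lambda d'$.

## 2. Switching edges off

Adapting a definition of Fox, Nenadov and Pham [FNP], call $G$ *$(\delta,t)$-sparse* if, for all vertex sets $U,W$ of size at least $t$, at least $\delta|U||W|$ pairs in $U\times W$ consist of distinct non-adjacent vertices. The sets $U$ and $W$ may overlap.

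The first lemma is standard Kővári–Sós–Turán counting. Part (a) is essentially in [GH].

**Lemma 5.** Let $G$ be $K_{s,s}$-free with $n$ vertices.

(a) If $|W|\ge4s$, then fewer than $s$ vertices $v$ satisfy $|W\setminus N[v]|<|W|/(2s)$. Consequently $G$ is $(1/(4s),4s)$-sparse.

(b) For every integer $m\ge1$, $G$ is $\big(\frac m{s+m},\,5s\binom{s+m}s\big)$-sparse.

(c) If $G$ has average degree at least $\beta n>0$, then $n\le2s(2/\beta)^s$.

*Proof.* The closed neighbourhoods of any $s$ vertices have fewer than $2s$ common elements. But $s$ vertices as in (a) would have more than $|W|/2\ge2s$. This proves (a).

Let $|U|\ge s$, and let $\theta$ be the proportion of pairs in $U\times W$ that are equal or adjacent. We have $\sum_{w\in W}\binom{|N[w]\cap U|}{s}\le2s\binom{|U|}s$, so by convexity
$$|W|\cdot\max\{0,\ \theta-s/|U|\}^s\le2s.$$
For (b), put $M=\binom{s+m}s\ge\max\{s+m,(1+m/s)^s\}$. If $|U|,|W|\ge5sM$ and $\theta>s/(s+m)$, then the left side is at least $5s(1-\frac1{5s})^s\ge4s$, a contradiction. For (c), we may assume $n\ge2s/\beta$, and we take $U=W=V(G)$. ∎

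A *pattern* $P=(I,E,\bar E)$ consists of a finite set $I$ of points and two disjoint sets $E,\bar E$ of pairs of points. A map $I\to V(G)$ *realizes* $P$ if it sends each pair in $E$ to an edge, and each pair in $\bar E$ to two distinct non-adjacent vertices. Let $\rho(P)$ be the probability that a uniformly random map realizes $P$. We regard a graph as a pattern with $\bar E=\emptyset$.

Write $P-i$ for $P$ with the point $i$ deleted. *Switching off* a pair $ij$ gives the pattern $P^{ij}=(I,E\setminus\{ij\},\bar E\cup\{ij\})$.

**Lemma 6.** If $G$ is $(\delta,t)$-sparse with $n$ vertices, then
$$\rho(P)\le\delta^{-1}\rho(P^{ij})+\frac tn\big(\rho(P-i)+\rho(P-j)\big).$$

*Proof.* Fix a realization $\psi$ of $P-i-j$. Let $U$ be the set of images of $i$ that extend $\psi$ to $P-j$. Let $W$ be the set of images of $j$ that extend $\psi$ to $P-i$. Then $\psi$ has at most $|U||W|$ extensions to $P$.

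If $|U|,|W|\ge t$, then $\psi$ has at least $\delta|U||W|$ extensions to $P^{ij}$. Otherwise $|U||W|\le t(|U|+|W|)$. Sum over $\psi$ and divide by $n^{|I|}$. ∎

So we can either switch off a pair at a small cost, or delete one of its points with a large gain. Since $\rho\le1$, there cannot be many deletions. This is the main new tool.

**Lemma 7.** Let $r\ge h\ge2$, and let $G$ be an $n$-vertex $K_{s,s}$-free graph with no induced copy of $H$. Let $P_0=K_r$; if $H$ is bipartite, we also allow $P_0=K_{r,r}$. Then
$$\rho(P_0)\le(8s)^{\binom h2}\left(\frac{2(8s)^{h-1}}n\right)^{r-h+1}.$$

*Proof.* We may assume $\rho(P_0)>0$ and $n\ge2(8s)^{h-1}$. Label $h$ points of $P_0$ by the vertices of $H$. If $P_0=K_{r,r}$, put the two colour classes of $H$ on the two sides. We regard $K_r$ as having one side.

We maintain a pattern $P$ with $\rho(P)>0$. It is obtained from $P_0$ by deleting points and switching off some labelled pairs whose labels are non-adjacent in $H$. Since $G$ has no induced $H$, some such pair $ij$ is not yet switched off. By Lemmas 5(a) and 6, after exchanging $i$ and $j$ if necessary, one of two moves is available.

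* If $\rho(P^{ij})\ge\rho(P)/(8s)$, switch off $ij$.
* Otherwise $\rho(P-i)\ge\rho(P)\,n/(16s)$. Delete $i$ and give its label to an unlabelled point on the same side. If there is no such point, stop.

The process stops after $z\ge r-h+1$ deletions. A point being deleted lies in at most $h-2$ switched-off pairs, so there are at most $z(h-2)+\binom h2$ switches in total. Therefore
$$1\ge\rho(P_0)\,(8s)^{-z(h-2)-\binom h2}\Big(\frac n{16s}\Big)^z,$$
which gives the bound. ∎

Taking $r=2h-1$ in Lemma 7 gives
$$\rho(K_{2h-1})\le\big((8s)^{2h}/n\big)^h.\tag{1}$$

The next lemma is standard.

**Lemma 8.** Let $0<\varepsilon\le1$. If an $n$-vertex graph $G$ has $\rho(K_r)<(\varepsilon/2)^{r^2}$, then there is a set $Y$ with $|Y|\ge(\varepsilon/2)^rn$ such that $G[Y]$ has maximum degree less than $\varepsilon|Y|$.

*Proof.* Suppose not. Then in every set $X$ with $|X|\ge(\varepsilon/2)^{r-1}n$, at least half of the vertices have at least $\varepsilon|X|/2$ neighbours in $X$. Choose $r$ vertices in turn, each being such a vertex in the common neighbourhood $X$ of the earlier ones. There are at least $(\varepsilon/2)^rn$ choices at each step, a contradiction. ∎

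**Proof of Theorem 4(b).** We may assume $h\ge2$. Take $\varepsilon=1/(2t)$ and $r=2h-1$. If there is a set $Y$ as in Lemma 8, then $|Y|/(\varepsilon|Y|+1)<t$. So $|Y|<2t$ and $n\le(4t)^{2h}$. Otherwise $\rho(K_r)\ge(4t)^{-4h^2}$, and (1) gives the bound. ∎

**Proof of Theorem 4(a).** Fix $\beta,\eta>0$ and a bipartite graph $F$ on $f$ vertices. Consider a $K_{s,s}$-free graph with $n\ge s^{f-1+\eta}$ vertices and average degree at least $\beta n$. Two applications of convexity give $\rho(K_{r,r})\ge\beta^{r^2}$. Fix $r$ with $\eta(r-f+1)>\binom f2$. For large $s$, Lemma 7 then shows that the graph contains an induced $F$.

For the first claim, combine this with (T1) and (T2), taking $F$ to be the 1-subdivision of $K_h$. For the second, use (T1) and let $F=F_q$ be the incidence graph of the points and non-vertical lines of $\mathbb F_q^2$. This graph is $q$-regular and $C_4$-free, with $q^2$ vertices on each side. ∎

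## 3. The upper bounds in Theorem 1

A *$(q,w)$-block* is a union of $q$ pairwise anticomplete sets of size $w$, called its *cells*. Vertices in distinct cells are automatically non-adjacent. This lets us make the $\binom h2$ subdividing vertices independent without paying a factor $s$ for each of them.

**Lemma 9.** Let $h\ge3$ and $0<\beta\le1$. Let $q\ge8h^2\beta^{-h}$ and $w\ge8h^3\beta^{-h}(2s)^{h-2}$ be integers. Let $G$ be an $n$-vertex $K_{s,s}$-free graph of average degree at least $3\beta n$, in which every set of at least $\beta n$ vertices contains a $(q,w)$-block. Then $G$ contains an induced 1-subdivision of $K_h$ and an induced subdivision of $K_{h+1}$.

*Proof.* Cover all but fewer than $\beta n$ vertices by disjoint blocks. At least $\beta n^2$ ordered adjacent pairs have both ends covered. So there are blocks $A,B$, possibly equal, with at least $\beta|A||B|$ adjacent pairs in $A\times B$.

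Choose $v_1,\dots,v_h\in A$ independently and uniformly, and let $Z$ be their common neighbourhood in $B$. By convexity $\mathbb E|Z|\ge\beta^h|B|$. Hence $|Z|\ge\beta^h|B|/2$ with probability at least $\beta^h/2$. Two of the $v_i$ lie in the same cell with probability at most $h^2/(2q)\le\beta^h/16$.

For each cell $B'$ of $B$ and each pair $i<j$, run the following procedure. Start with $W=B'\cap N(v_i)\cap N(v_j)$. For each $l\notin\{i,j\}$ in turn, replace $W$ by $W\setminus N[v_l]$.

Call a step *bad* if $|W|\ge4s$ and $|W\setminus N[v_l]|<|W|/(2s)$. Since $v_l$ is independent of the current $W$, Lemma 5(a) shows that a given step is bad with probability at most $s/(qw)$. There are at most $qh^3/2$ steps in total. So some step is bad with probability at most $h^3s/(2w)\le\beta^h/16$.

We can therefore fix $v_1,\dots,v_h$ in distinct cells so that $|Z|\ge\beta^h|B|/2$ and no step is bad. At least $\beta^hq/4\ge\binom h2+1$ cells of $B$ each contain at least $\beta^hw/4\ge2(2s)^{h-2}$ vertices of $Z$. Choose distinct such cells $B_0$ and $B_{ij}$ for $i<j$.

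In the procedure for $B_{ij}$ and the pair $ij$, we have $|W|\ge4s$ before each of the $h-2$ steps, and the final set is non-empty. Choose $u_{ij}$ in this final set, and choose $u_0\in Z\cap B_0$.

The $v$'s form an independent set, and so do the $u$'s. The vertex $u_{ij}$ is adjacent to $v_l$ exactly when $l\in\{i,j\}$, and $u_0$ is adjacent to every $v_l$. These vertices induce a subdivision of $K_{h+1}$. Without $u_0$, they induce the 1-subdivision of $K_h$. ∎

**Proof of the upper bounds in Theorem 1.** For general $H$, fix $\eta>0$, let $s$ be large, and put $n=\lceil s^{h-1+\eta}\rceil$. For $H=K_h$, put $n=C_hs^{h-3}$ with $C_h$ a large integer.

Suppose that some $K_{s,s}$-free graph of average degree at least $n$ has no induced subdivision of $H$. By (T1) and (T2), it has an $n$-vertex induced subgraph $G$ of average degree at least $3\beta n$, where $\beta=\beta(h)>0$. Fix $q=2^\ell\ge8h^2\beta^{-h}$, and put $\varepsilon=\varepsilon_0^\ell$ with $\varepsilon_0$ from (T3).

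Let $X\subseteq V(G)$ with $|X|\ge\beta n$. We claim that $G[X]$ satisfies the hypothesis of Lemma 8 for some constant $r$.

* If $H=K_h$, take $r=h$. Then $\rho(K_r)=0$.
* In general, take $r$ with $\eta(r-h+1)>\binom h2$. By Lemma 7, $\rho(K_r)\to0$ as $s\to\infty$, uniformly in $X$.

So there is $Y\subseteq X$ with $|Y|\ge(\varepsilon/2)^r\beta n$ such that $G[Y]$ has maximum degree less than $\varepsilon|Y|$. Now (T3) applies to every subset of $Y$ of size at least $\varepsilon_0^{\ell-1}|Y|$. Applying it in $\ell$ rounds gives $q$ pairwise anticomplete subsets of $X$, each of size at least $\varepsilon|Y|=\Omega_{H,\eta}(n)$.

For general $H$, Lemma 9 needs only $w=O_h(s^{h-2})$, and it gives an induced 1-subdivision of $K_h$. For $H=K_h$, apply Lemma 9 with $h-1$ in place of $h$. It needs only $w=O_h(s^{h-3})$, and it gives an induced subdivision of $K_h$. Both are contradictions. ∎

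## 4. A quantitative reduction to dense graphs

For Theorems 2 and 3 we need a replacement for (T1) with explicit dependence on all parameters. The division into a nearly regular case and a very unbalanced case, and the random sampling in each, follow [DGHMS, GH, HMMS]. Step 3 below passes to a spread link, as in [ALWZ].

**Proposition 10.** There is an absolute constant $C_0$ with the following property. Let $2\le k\le\kappa$ be integers, let $j=\min\{s,2k\}$, and let $\tau\ge\max\{\kappa^{C_0},k^j\}$ be an integer. Every $K_{s,s}$-free graph $G$ of average degree at least $\tau^{20}$ has an induced subgraph of one of these types:

(i) a $C_4$-free graph of average degree at least $\kappa$;

(ii) a $C_4$-free bipartite graph with parts $A^*,B^*$, where $|A^*|\ge\kappa|B^*|>0$ and every vertex of $A^*$ has degree exactly $k$;

(iii) a graph with $n\ge\sqrt\tau$ vertices and average degree at least $n/\kappa^{C_0}$.

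*Proof.* Suppose there is no such subgraph. Put
$$d=\tau^{20},\qquad T=d^{7k},\qquad L=d^{16k^2}.$$

**Step 1: the nearly regular case.** Let $D\ge\tau$ be an integer, and let $G'$ be any minimal induced subgraph of average degree at least $D$. Every non-empty proper induced subgraph of $G'$ has a vertex of degree at most $D-1$, so $G'$ is $D$-degenerate. We show that the first alternative of (T5) holds for $G'$.

Otherwise there is an induced subgraph $G''$ with $n$ vertices, maximum degree $\Delta\ge\tau/(\Lambda\log^2L)$ and average degree at least $\Delta/\Lambda$. We work inside $G''$. Put $\lambda=4\kappa\Lambda$. Since $\log L=320k^2\log\tau$, for large $C_0$ we have $\Delta\ge2\lambda^4\sqrt\tau$ and $4\lambda^4\le\kappa^{C_0}$.

Suppose some $N(u)\times N(v)$ contains at least $\Delta^2/\lambda^4$ adjacent pairs. Then $N(u)\cup N(v)$ has at most $2\Delta$ vertices and induces average degree at least $\Delta/(2\lambda^4)\ge\sqrt\tau$. This is of type (iii). So there is no such pair $u,v$, and $G''$ has at most $n\Delta^3/(8\lambda^4)$ four-cycles.

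Let $R$ contain each vertex independently with probability $\pi=\lambda/\Delta$. The expected number of edges in $R$ is at least $2\kappa\pi n$. Given that a particular four-cycle lies in $R$, each of its vertices has expected degree at most $3+\lambda\le2\lambda$ in $R$. So deleting all vertices of four-cycles in $R$ removes, in expectation, at most
$$8\lambda\cdot\pi^4\cdot\frac{n\Delta^3}{8\lambda^4}=\pi n$$
edges. For some $R$, more than $\kappa|R|$ edges remain. This is of type (i).

So the first alternative of (T5) holds, and in particular $G'$ has more than $L$ vertices. Taking $D=\tau$ shows that
$$\text{every subgraph of $G$ on at most $L$ vertices has average degree less than $\tau$.}\tag{2}$$

**Step 2: popular sets.** Taking $D=d$ gives a $d$-degenerate induced subgraph with a partition $A_0\cup B$, where $|A_0|\ge L|B|$ and $e(A_0,B)\ge d|A_0|/8$.

Let $A_+$ be the set of vertices of $A_0$ with more than $2d$ neighbours in $B$. Then $2d|A_+|\le e(A_+,B)\le d(|A_+|+|B|)$, so $e(A_+,B)\le2d|B|\le d|A_0|/32$. It follows that at least $|A_0|/64$ vertices of $A_0$ have between $d/16$ and $2d$ neighbours in $B$. By degeneracy, these include an independent set $A$ with
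$$|A|\ge|A_0|/(128d)\ge2T^j|B|.$$

Call a set $S\subseteq B$ with $1\le|S|\le j$ *popular* if it has at least $T^{j+1-|S|}$ common neighbours in $A$. Let $A_1$ be the set of $x\in A$ such that $\{y\}$ is popular for every $y\in N(x)\cap B$. Then $|A_1|\ge|A|-T^j|B|\ge|A|/2$.

**Step 3: for each $x\in A$, the set $N(x)\cap B$ contains an independent set $J$ of size $\tau$ with no popular $j$-subset.**

By (2), $N(x)\cap B$ induces a $\tau$-colourable graph. So it contains an independent set $Y$ of size $m=\tau^{18}$. If $j=s$, there are no popular $j$-sets, because $T\ge s$. So assume $j=2k$, and let $Q$ be the number of popular $j$-subsets of $Y$.

By (2), fewer than $m$ vertices of $A$ have at least $\tau$ neighbours in $Y$. Since $T\ge m$, every popular $j$-set $S\subseteq Y$ has a common neighbour $x_S\in A$ with fewer than $\tau$ neighbours in $Y$.

Let $Y'$ contain each vertex of $Y$ independently with probability $1/\tau$. Then $N(x_S)\cap Y'=S$ with probability at least $\tau^{-j}/4$. Fix $Y'$ so that the family $\mathcal F$ of sets $S$ with this property has size at least $Q/(4\tau^j)$.

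Suppose $|\mathcal F|\ge m^{5j/6}$. Write $\mathcal F_Z=\{S\in\mathcal F:Z\subseteq S\}$, and choose $Z\subseteq Y'$ maximizing $|\mathcal F_Z|m^{2|Z|/3}$. Then
$$m^{5j/6}\le|\mathcal F_Z|m^{2|Z|/3}\le m^{j-|Z|/3},$$
so $|Z|\le k$. By maximality, each pair of vertices outside $Z$ lies in at most $m^{-4/3}|\mathcal F_Z|$ members of $\mathcal F_Z$. So we can greedily choose at least $m^{4/3}/j^2$ members of $\mathcal F_Z$ that pairwise share at most one vertex outside $Z$.

A uniformly random subset $B^*$ of $Y'\setminus Z$ meets each chosen member in exactly $k$ vertices with probability at least $2^{-j}\ge1/\tau$. For some $B^*$, this holds for at least $m^{4/3}/(j^2\tau)\ge\kappa m$ chosen members $S$. Their vertices $x_S$, together with $B^*$, induce a graph of type (ii).

Hence $|\mathcal F|<m^{5j/6}$, and so $Q<4\tau^jm^{5j/6}$. A random $\tau$-subset of $Y$ contains in expectation at most $Q(\tau/m)^j<4\tau^{-j}<1$ popular $j$-sets. This gives $J$.

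**Step 4: choosing a link.** Fix $x\in A_1$ and its set $J$. For $S\subseteq J$ with $|S|\le j-1$, put
$$W(S)=\{y\in J\setminus S:S\cup\{y\}\text{ is popular}\}.$$
Choose a largest $S=S_x$ with $|W(S)|\ge k^{j-|S|}$. The empty set qualifies, and Step 3 gives $|S|\le j-2$.

Join $y,y'\in W(S)$ when $S\cup\{y,y'\}$ is popular. By maximality of $S$, this auxiliary graph has maximum degree at most $k^{j-|S|-1}-1$. So it has an independent set $I_x$ of size $k$. Thus:

* $I_x\subseteq N(x)\cap B$ is independent in $G$;
* $S_x\cup\{y\}$ is popular for every $y\in I_x$;
* $S_x\cup\{y,y'\}$ is not popular for distinct $y,y'\in I_x$.

**Step 5: conclusion.** Choose $i\le j-2$ such that $|S_x|=i$ for at least $|A|/(2j)$ vertices $x\in A_1$. For each $i$-set $S\subseteq B$, put
$$A_S=\{x\in A_1:S_x=S\},\qquad B_S=\{y\in B\setminus S:S\cup\{y\}\text{ is popular}\}.$$
Counting common neighbours gives $\sum_S|B_S|T^{j-i}\le(2d)^j|A|$. So some $S$ has $A_S\ne\emptyset$ and
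$$|A_S|\ge\frac{T^{j-i}}{2j(2d)^j}\,|B_S|.$$

For $x\in A_S$, each pair in $I_x$ lies in $I_{x'}$ for fewer than $T^{j-i-1}$ vertices $x'\in A_S$. So we can greedily choose $A'\subseteq A_S$ whose sets $I_x$ pairwise share at most one vertex, with
$$|A'|\ge\frac{T}{2jk^2(2d)^j}\,|B_S|.$$

Orient $G[B_S]$ so that all out-degrees are at most $d$. Let $R$ contain each vertex of $B_S$ independently with probability $1/(4kd)$. Let $B^*$ be the set of vertices of $R$ with no out-neighbour in $R$. Then $B^*$ is independent.

Let $x\in A'$. We have $N(x)\cap B^*=I_x$ provided that $I_x\subseteq R$, and that $R$ avoids the other neighbours of $x$ and all out-neighbours of $I_x$. There are at most $2d+kd\le2kd$ vertices to avoid, and none of them lies in $I_x$. So this happens with probability at least $\frac12(4kd)^{-k}$.

Hence, for some $R$, the set $A^*$ of such $x$ satisfies
$$|A^*|\ge\frac{T\,|B_S|}{4jk^2(2d)^j(4kd)^k}\ge\kappa|B_S|.$$
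Here we used $4jk^2\kappa\le d$, $(2d)^j\le d^{4k}$ and $(4kd)^k\le d^{2k}$. Thus $G[A^*\cup B^*]$ is of type (ii), a contradiction. ∎

Note that a graph of type (ii) has average degree at least $k$.

**Proof of Theorem 4(c).** Apply Proposition 10 with $s$ larger than the number of vertices, $\kappa=k$ and $\tau=k^{C'k}$, where $C'$ is a large integer. Types (i) and (ii) give the result. In type (iii), intersect the graph with a randomly permuted $n$-vertex $C_4$-free graph of average degree $\Omega(\sqrt n)$. The intersection has expected average degree $\Omega(\sqrt n/k^{C_0})$, which is at least $k$. ∎

## 5. The upper bounds in Theorems 2 and 3

In this section $C$ is a large integer. Implied constants are absolute and do not depend on $C$.

**Upper bound in Theorem 2.** Put $\mu=\min\{s,h\}$ and $\tau=(sh)^{2C\mu}$. Suppose that some $K_{s,s}$-free graph of average degree at least $\tau^{20}$ has no induced subdivision of $H$. Apply Proposition 10 with $k=2$ and $\kappa=h^{C_1}$.

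Type (i) is impossible by (T2). A graph of type (ii) is the 1-subdivision of a simple graph of average degree at least $2\kappa$. That simple graph contains a subdivision of $K_h$, whose 1-subdivision is then induced in our graph. So type (ii) is impossible too.

We therefore get an induced subgraph $G$ with $n\ge(sh)^{C\mu}$ vertices and average degree at least $3\beta n$, where $1/\beta=h^{O(1)}$. If $s\le h$, this contradicts Lemma 5(c). So assume $\mu=h$.

Take the least $q,w$ allowed in Lemma 9, so that $qw\le(sh)^{O(h)}$. Let $n_1=(sh)^{ah}$, where $a$ is a sufficiently large absolute integer. By (T4), every $n_1$-vertex induced subgraph of $G$ with no $K_{2h-1}$ has an independent set of size at least
$$\frac{n_1}{(2h)^{8h}(ah\log(sh))^{6h}}\ge qw.$$

Let $|X|\ge\beta n$. By (1) applied to $G[X]$, a random $n_1$-subset of $X$ contains in expectation at most
$$\big(n_1^2(8s)^{2h}/|X|\big)^h<1$$
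copies of $K_{2h-1}$, provided $C$ is large. So $X$ contains an independent set of size $qw$, which is a $(q,w)$-block. Lemma 9 now gives a contradiction. ∎

For Theorem 3, put $M=\binom{s+k^2}s$ and $\mu=\min\{s,k\}$. We will use
$$M\ge\binom{s+k^2}{\mu}\ge(s/k+k)^\mu\ge(sk)^{\mu/3}.\tag{3}$$

**Upper bound in Theorem 3.** Apply Proposition 10 with $\kappa=k$ and $\tau=M^{2C}$, which is allowed by (3). Types (i) and (ii) give the result. So assume that $G$ has $n\ge M^C$ vertices and average degree at least $\beta n$, where $\beta=k^{-C_0}$.

By (3), $\beta^{-\mu}=M^{O(1)}$. If $s\le k$, this contradicts Lemma 5(c). So assume $\mu=k$.

Let $q\in[2k,4k)$ be a power of two, and let $F=F_q$ be the graph from the proof of Theorem 4(a). It has $a=q^2$ vertices on each side, and $f=2a<32k^2$ vertices in total.

We first bound $\rho(F)$ by dependent random choice. Put $\gamma=\beta^q/(4a)$. Call an ordered $q$-tuple of vertices *bad* if it has fewer than $\gamma n$ common neighbours. Let $b(v)$ be the number of bad tuples in $N(v)^q$. For a uniformly random vertex $v$,
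$$\mathbb E\big[|N(v)|^q-2a\,b(v)\big]\ge\beta^qn^q-2a\gamma n^q=\beta^qn^q/2.$$
So some $v$ has $|N(v)|\ge\beta n/2$ and $b(v)\le|N(v)|^q/(2a)$.

Map one side of $F$ randomly into $N(v)$. With probability at least $1/2$, no vertex on the other side has its neighbourhood mapped to a bad tuple. Hence
$$\rho(F)\ge\tfrac12(\beta/2)^a\gamma^a\ge M^{-O(f)}.$$

By Lemma 5(b), $G$ is $(\delta,t)$-sparse with $\delta=k^2/(s+k^2)$ and $t=5sM$. Note that $\delta^{-k^2}\le M$.

Start with the pattern $P=F$. While some non-edge $ij$ of $F$ between surviving points is not switched off, Lemma 6 allows one of two moves:

* switch off $ij$, multiplying $\rho(P)$ by at least $(1-1/f)\delta$;
* delete $i$ or $j$, multiplying $\rho(P)$ by at least $n/(2ft)\ge M^{C-O(1)}$.

There are at most $f^2/2$ switches. Together they multiply $\rho$ by at least $2^{-f}M^{-16f}$. Since $\rho\le1$, the number $z$ of deletions satisfies $M^{(C-O(1))z}\le M^{O(f)}$. So $z\le f/4$ for large $C$.

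The final pattern has a realization, which is an induced copy of $F$ with $z$ vertices deleted. This graph is $C_4$-free and has at least $qf/2-qz\ge qf/4$ edges. Its average degree is therefore at least $q/2\ge k$. ∎

## 6. Lower bounds

We first record three trivial bounds. For $h\ge4$,
$$p(s,H)\ge s,\qquad p(s,K_h)\ge h-1,\qquad g(k,s)\ge\max\{s,k\}.\tag{4}$$
For the first, use $K_{2s-1}$ if $H$ is not complete, and $K_{s-1,s-1}$ if it is. The graph $K_{s-1,s-1}$ also gives $g(k,s)\ge s$. The other two bounds come from $C_4$-free regular graphs of degrees $h-2$ and $k-1$.

We write $G(n,n,\pi)$ for the random bipartite graph with parts of size $n$ and edge probability $\pi$. The use of dense random graphs with small independence number follows [GH, HMST1].

### Theorem 1

Fix $\gamma>1$, and put $n=\lceil s^\gamma\rceil$ and $\delta=(\ln s)^2/s$. With high probability, both $G(n,1-\delta)$ and $G(n,n,1-\delta)$ have average degree at least $n/2$ and are $K_{s,s}$-free. Indeed, the expected number of copies of $K_{s,s}$ is at most $(4n^2e^{-\delta s})^s=o(1)$.

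Every subdivision of $H$ has an independent set of size $\alpha$. If $\gamma<(\alpha-1)/2$, then $n^\alpha\delta^{\binom\alpha2}=o(1)$, so with high probability $G(n,1-\delta)$ has no such set. Together with (4), this gives
$$p(s,H)\ge s^{(\alpha-1)/2-o(1)}.\tag{5}$$

Now consider an induced subdivision of $H$ in $G(n,n,1-\delta)$. The two sides split its branch vertices as $V(H)=X\cup Y$, with $|X|\ge|Y|$. Every edge of $H[X]$ gives a subdividing vertex on the side of $Y$, and every edge of $H[Y]$ gives one on the side of $X$. Put
$$a=|X|+e(H[Y]),\qquad m=e(H[X]).$$
Then there are $a$ vertices on one side and $m$ on the other, and each of the latter is adjacent to at most two of the former.

The expected number of such configurations is $O_H(n^{a+m}\delta^{m(a-2)})$. This is $o(1)$ when
$$\gamma<\phi:=\frac{m(a-2)}{a+m}.$$
Hence $p(s,H)\ge s^{\min\phi-o(1)}$, where the minimum is over all partitions $X\cup Y$ with $|X|\ge|Y|$.

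*General $H$.* Assume $h>9\alpha+2$. Since $e(H[Y])\ge|Y|-\alpha$, we have $a\ge h-\alpha$. By Turán's theorem,
$$m\ge\frac{|X|(|X|-\alpha)}{2\alpha}\ge\frac{h(h-2\alpha)}{8\alpha}\ge\frac{(h-\alpha)(h-9\alpha)}{8\alpha}.$$
So $\frac1a+\frac1m\le\frac1{h-9\alpha}$, and therefore $\phi\ge h-9\alpha-2$.

With (4) and (5), we now have the three exponents $1$, $(\alpha-1)/2$ and $h-9\alpha-2$ for every $H$. Their average with weights $11$, $18$ and $1$ is $h/30$, so one of them is at least $h/30$.

*Cliques.* The inequality $\phi\ge h-5$ is equivalent to
$$(a-h+3)(m-h+5)\ge(h-3)(h-5).\tag{6}$$
If $|Y|\le2$, then $a\ge h-1$ and $m\ge\binom{h-2}2$. So the left side is at least $h^2-7h+16$, and (6) holds.

Otherwise write $|X|=u+3$ and $|Y|=v+3$, with integers $u\ge v\ge0$. Then $2(a-h+3)=v^2+3v+6$ and $2(m-h+5)\ge u^2+u+4$. So four times the difference of the two sides of (6) is at least
$$2(u-2)(u-3)+v\big((v+3)u^2+(v-5)u-4\big).$$
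If $v=0$ or $u\ge2$, both terms are non-negative. In the remaining case $u=v=1$, their sum is $0$. This completes the proof of Theorem 1. ∎

### Theorem 2

By (4), we may assume that $\mu=\min\{s,h\}$ exceeds a large absolute constant. The probability estimates below are as $\mu\to\infty$.

*Case $s\le h^{3/2}$.* We use an obstruction noted in [HMMS]. In an induced subdivision of $K_h$, either the branch vertices span at least $\frac12\binom h2$ edges, or taking one internal vertex from each subdivided edge gives an independent set of size at least $\frac12\binom h2$.

Take $G(n,h^{-1/2})$ with $n=\lfloor h^{\mu/10}\rfloor$. Then:

* the expected number of copies of $K_{s,s}$ is at most $(n^2h^{-s/2})^s=o(1)$;
* the expected number of $h$-sets spanning at least $\frac12\binom h2$ edges is at most $n^h(2h^{-1/4})^{\binom h2}=o(1)$;
* with high probability, the independence number is $O(\sqrt h\log n)=o(h^2)$.

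With high probability, the average degree is also at least $n/(2\sqrt h)\ge(sh)^{\mu/50}$.

*Case $s>h^{3/2}$.* Put $b=\lfloor h/4\rfloor$. An induced subdivision of $K_h$ in a bipartite graph has at least $2b$ branch vertices on one side. Any $b$ of these are anticomplete to the interiors of the $\binom b2\ge b$ paths joining $b$ others. So the graph has anticomplete $b$-sets on opposite sides.

Take $G(n,n,1-s^{-1/4})$ with $n=\lfloor s^{h/40}\rfloor$. The expected number of such pairs of $b$-sets is at most $(n^2s^{-b/4})^b=o(1)$. Since $h<s^{2/3}$, the expected number of copies of $K_{s,s}$ is at most $(n^2e^{-s^{3/4}})^s=o(1)$. With high probability, the average degree is at least $n/2\ge(sh)^{h/100}$. ∎

### Theorem 3

Let $M=\binom{s+k^2}s$ and $\mu=\min\{s,k\}$. Since $M\le\max\{s,k\}^{3\mu^2}$, by (4) we may assume that $\mu$ is large.

Put $a=\min\{s,k^2\}$, $b=\max\{s,k^2\}$, $x=\sqrt{b/a}$ and $\theta=1/(2x)$. Then $M\le(2ex^2)^a\le(2x)^{3a}$. Hence
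$$\theta^a\le M^{-1/3}\qquad\text{and}\qquad(1-\theta)^b\le e^{-ax/2}\le(2x)^{-a/2}\le M^{-1/6}.$$
Let $\pi=\theta$ if $s\le k^2$, and $\pi=1-\theta$ otherwise. In both cases,
$$\pi^s\le M^{-1/6},\qquad(1-\pi)^{k^2}\le M^{-1/6},\qquad\pi k\ge\sqrt\mu/2.$$

Take $G(n,\pi)$ with $n=\lfloor M^{1/1000}\rfloor$. The expected number of copies of $K_{s,s}$ is at most $(n^2\pi^s)^s=o(1)$.

A $C_4$-free graph of average degree at least $k$ has at least $k^2-k+1\ge v:=\lceil k^2/2\rceil$ vertices. Any $v$ of them span at most $v^{3/2}\le\frac\pi2\binom v2$ edges. For every $m$,
$$\mathbb P\big(\mathrm{Bin}(m,\pi)\le\pi m/2\big)\le(1-\pi)^{m/24}.$$
For $\pi\le15/16$, this follows from the Chernoff bound $e^{-\pi m/8}$. For $\pi>15/16$, it follows from the union bound $2^m(1-\pi)^{m/2}$.

So the expected number of $v$-sets spanning at most $\frac\pi2\binom v2$ edges is at most
$$\big(n(1-\pi)^{(v-1)/48}\big)^v\le(nM^{-1/600})^v=o(1).$$
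Finally, by (3), with high probability the average degree is at least $\pi n/2\ge n/k\ge M^{1/2000}$. ∎
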